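\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}_N}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\GLU}{\mathcal{GLU}}

\title{Convergence Rates of Distributed Gossip Estimation:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kar and Moura showed that sensors running a mixed time scale gossip estimator over a random network follow the centralized estimator at a polynomial rate, almost surely, and so inherit its consistency and asymptotic covariance. This paper gives a short, self-contained proof. The network average of the error and the disagreement among sensors are both measured in $L^p$, where $p$ is the order of the available noise moment. The triangle inequality reduces their dynamics to two deterministic linear inequalities, and summing $p$-th moments gives the pathwise rate. The proof needs no supermartingales, no truncation, and no prior pathwise bound on the estimates. We also show that a fading term, which appears in the original proof but not in the original statement, cannot be dropped in general, and we determine when it can.
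\end{abstract}

\textbf{Keywords:} Distributed estimation, gossip, random networks, stochastic approximation, moment bounds

\section{Introduction}

\subsection{Motivation}

A network of sensors must estimate a vector of which each sensor sees only a noisy part. In the algorithm $\GLU$ of Kar and Moura~\cite{KM}, a sensor moves toward its current neighbors with weight $\beta(i)$ and toward its latest observation with a smaller weight $\alpha(i)$. Their main results, Theorems~10 and~11,\footnote{Statements of~\cite{KM} are numbered as in the arXiv version.} assume only global observability and connectivity in the mean. They say that every sensor is then consistent, follows the centralized estimator at an explicit pathwise rate, and has the centralized asymptotic covariance.

The proofs of this rate known to us work path by path, and the difficulty is that one round of gossip need not reduce the disagreement on a given path. We work with $L^p$ norms and return to sample paths only after the network has been dealt with. This shortens the argument in three places.
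\begin{itemize}
\item \textbf{Random links}: In $L^p$, every round of gossip contracts the disagreement by a deterministic factor. The convergence theory for recursions with random coefficients (\cite[Lemmas~4,~5]{KM}, \cite[Lemmas~4.2--4.4]{KMP}) is not needed.
\item \textbf{Stability}: We do not begin by proving that the estimates are bounded. It suffices that their $L^p$ norm grows no faster than that of the noise, and this follows by adding two scalar inequalities. It replaces the analysis of a nonsymmetric quadratic form and the supermartingale built on it (\cite[Lemmas~6,~12]{KM}).
\item \textbf{Unbounded noise}: The noise enters the network analysis only through its $L^p$ norm. Its pathwise envelope and the truncated processes (\cite[Proposition~14, Lemma~15]{KM}) are replaced by one convergent series, which yields exactly the same exponent.
\end{itemize}
The whole network analysis is Lemma~\ref{lem:dis}. We also prove the centralized limit theorems, whose proofs~\cite{KM} omits. The outside results used for the main theorems are Minkowski's inequality, Kolmogorov's theorem on series of independent variables, and L\'evy's continuity theorem.

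\textbf{Brief review of the literature.} The plan of comparing the sensors with their average, and the average with the centralized estimator, is that of~\cite{KM}. The proof there uses $\E[\lambda_2(L(i))]>0$, which fails when there are three or more sensors and one link is active at a time. Kar, Moura and Poor~\cite{KMP}, who treat adaptive gains and stationary noise, avoid this step with a random contraction factor that depends on the state. Theirs is the closest proof of the pathwise rate that we know.

Second moment methods are standard in this area. The mean square contraction of gossip is found in Boyd \emph{et al.}~\cite{Boyd}. Bianchi, Fort and Hachem~\cite{BFH} control the average and the disagreement jointly, on the way to a central limit theorem for a related algorithm. Jakoveti\'c \emph{et al.}~\cite{JBSK} obtain mean square rates with two weight sequences, using \cite[Lemma~4.4]{KMP}. Pu, Olshevsky and Paschalidis~\cite{POP} combine coupled mean square inequalities in a weighted sum, a device that we borrow. Higher moments are a familiar route to almost sure rates; for consensus algorithms see Gerencs\'er~\cite{Ger}. Our contribution is the observation that the coupled inequalities, written for unsquared $L^p$ norms and ignoring all cancellation in the noise, already give the full rate of~\cite{KM}. The tools of Section~\ref{sec:inter} are classical and are credited there.

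Section~\ref{sec:prob} describes the model, Section~\ref{sec:inter} treats a scalar recursion and the centralized estimator, and Section~\ref{sec:main} states the theorems. Section~\ref{sec:conv} analyzes the network, Section~\ref{sec:proofs} completes the proofs, and Section~\ref{sec:concl} concludes. The Appendix, on which the theorems do not depend, concerns the fading term.

\subsection{Notation}

We write $|\cdot|$ for the Euclidean norm and the induced matrix norm, $\|X\|_q=(\E|X|^q)^{1/q}$, and $\preceq$ for the semidefinite order. With $\one$ the vector of ones,
\[
P=\tfrac1N\one\one^T\otimes I_M,\qquad Q=I-P
\]
are complementary orthogonal projections on $\mathbb{R}^{NM}$. We call $Qy$ the \emph{disagreement} of $y$. The Laplacian $L$ of a simple undirected graph on $N$ vertices satisfies $L\one=0$ and $0\preceq L\preceq NI$. The second smallest eigenvalue of a symmetric matrix is denoted by $\lambda_2(\cdot)$. The symbols $O$ and $o$ refer to $i\to\infty$; in pathwise statements their constants may depend on the path.

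\section{Problem Formulation}
\label{sec:prob}

There are $N\ge2$ sensors and an unknown $\theta^*\in\mathbb{R}^M$. At time $i\ge0$, sensor $n$ observes
\[
z_n(i)=H_n\theta^*+\gamma(i)\zeta_n(i)
\]
and communicates with its neighbors $\Omega_n(i)$ in a random simple undirected graph with Laplacian $L(i)$. Let $H$ and $\zeta(i)$ be obtained by stacking the $H_n$ and the $\zeta_n(i)$. Assumptions (A.1)--(A.6) are those of~\cite{KM} and hold throughout.
\begin{itemize}
\item \textbf{(A.1) Observation noise}: The $\zeta(i)$ are i.i.d.\ with mean zero and covariance $S_\zeta$, and $\gamma(i)=(i+1)^{\gamma_0}$ with $0\le\gamma_0<1/2$.
\item \textbf{(A.2) Observability}: $G=\sum_nH_n^TH_n$ is invertible.
\item \textbf{(A.3) Random links}: The $L(i)$ are i.i.d., and $\overline L=\E L(i)$ has $\lambda_2(\overline L)>0$.
\item \textbf{(A.4) Independence}: $\{L(i)\}$ is independent of $\{\zeta(i)\}$.
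\end{itemize}

\subsection{Algorithm $\GLU$}

From arbitrary deterministic initial values, the sensors compute
\[
x_n(i+1)=x_n(i)-\beta(i)\sum_{l\in\Omega_n(i)}\bigl(x_n(i)-x_l(i)\bigr)+\alpha(i)KH_n^T\bigl(z_n(i)-H_nx_n(i)\bigr).
\]
\begin{itemize}
\item \textbf{(A.5) Moment condition}: $\|\zeta(0)\|_p<\infty$ for some $p=2+\varepsilon_1>2$.
\item \textbf{(A.6) Weights}: $\alpha(i)=a(i+1)^{-\tau_1}$ and $\beta(i)=b(i+1)^{-\tau_2}$, where $a,b,\tau_2>0$ and
\[
\max\bigl(\tfrac12+\gamma_0,\ \tau_2+\gamma_0+\tfrac1p\bigr)<\tau_1\le1 .
\]
The gain $K$ is symmetric positive definite and commutes with $G$.
\end{itemize}
Thus $\alpha(i)=o(\beta(i))$, and $A=KG/N$ is symmetric positive definite. If $\lambda$ is the smallest eigenvalue of $A$, then
\begin{equation}
|I-\alpha(i)A|=1-\lambda\alpha(i)\quad\text{for large }i. \label{eq:A}
\end{equation}

Let $y(i)$ and $\xi(i)$ have blocks $x_n(i)-\theta^*$ and $KH_n^T\zeta_n(i)$, respectively. Let $D$ be block diagonal with blocks $KH_n^TH_n$, and put $\cL(i)=L(i)\otimes I_M$. With the input $f(i)=\gamma(i)\xi(i)$, the algorithm reads
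\begin{equation}
y(i+1)=\bigl(I-\beta(i)\cL(i)-\alpha(i)D\bigr)y(i)+\alpha(i)f(i). \label{eq:y}
\end{equation}
Since $P\cL(i)=\cL(i)P=0$ and $PDP=(I_N\otimes A)P$, this splits into
\begin{align}
Py(i+1)&=\bigl(I-\alpha(i)I_N\otimes A\bigr)Py(i)-\alpha(i)PDQy(i)+\alpha(i)Pf(i),\label{eq:P}\\
Qy(i+1)&=\bigl(I-\beta(i)\cL(i)\bigr)Qy(i)-\alpha(i)QDy(i)+\alpha(i)Qf(i).\label{eq:Q}
\end{align}

\subsection{Centralized linear estimators}

The centralized estimator with the same weights $\alpha(i)$ and gain $K$ starts from any deterministic $u(0)$ and follows
\[
u(i+1)=u(i)+\frac{\alpha(i)}{N}K\sum_nH_n^T\bigl(z_n(i)-H_nu(i)\bigr).
\]
Its error $v(i)=u(i)-\theta^*$ satisfies
\begin{equation}
v(i+1)=\bigl(I-\alpha(i)A\bigr)v(i)+\alpha(i)\gamma(i)\eta(i), \label{eq:v}
\end{equation}
where $\eta(i)=KH^T\zeta(i)/N$ has covariance $\Gamma=KH^TS_\zeta HK/N^2$. Note that $P\xi(i)=\one\otimes\eta(i)$.

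When $a\lambda>1/2$, the matrix $\Sigma=\frac12I-aA$ is negative definite, and we define
\begin{equation}
S_c=a^2\int_0^\infty e^{s\Sigma}\,\Gamma\, e^{s\Sigma}\,ds,\qquad\text{so that}\qquad \Sigma S_c+S_c\Sigma=-a^2\Gamma. \label{eq:S}
\end{equation}
This is the matrix $S_c(K)$ of~\cite{KM}.

\section{Some Intermediate Results}
\label{sec:inter}

Every recursion in the paper is handled by the following form of Chung's lemma~\cite{Chung}.

\begin{lemma}\label{lem:chung}
Let $\rho(i)=c(i+1)^{-\tau}$ with $c>0$ and $0<\tau\le1$. Let $r\in\mathbb{R}$, with $r<c$ if $\tau=1$. If nonnegative numbers $s(i)$ satisfy
\[
s(i+1)\le(1-\rho(i))s(i)+\rho(i)\,O(i^{-r})
\]
for large $i$, then $s(i)=O(i^{-r})$. The same holds with $o$ in place of $O$ in both places.
\end{lemma}

\begin{proof}
The condition on $r$ gives a $\kappa>0$ with $(1+1/i)^r(1-\rho(i))\le1-\kappa\rho(i)$ for large $i$. So $t(i)=i^rs(i)$ eventually satisfies
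\[
t(i+1)-\ell\le(1-\kappa\rho(i))\,(t(i)-\ell),
\]
for some $\ell>0$ in the first case and for each $\ell>0$ in the second. As $\sum_i\rho(i)=\infty$, we get $\limsup t(i)\le\ell$.
\end{proof}

The next two facts are classical. For the second we use a recursion for characteristic functions, an idea found in Fabian~\cite{Fabian}, with a weighted Fourier distance of the kind used in~\cite{GTW}.

\begin{proposition}\label{prop:cent}
\textup{(1)} $v(i)\to0$ a.s.
\textup{(2)} If $\gamma_0=0$, $\tau_1=1$ and $a\lambda>1/2$, then $\sqrt i\,v(i)\Longrightarrow\mathcal N(0,S_c)$.
\end{proposition}

\begin{proof}
(1) The vectors $\alpha(k)\gamma(k)\eta(k)$ are independent and centered, with summable variances by (A.6). By Kolmogorov's theorem their series converges a.s., so its tails $t(i)=\sum_{k\ge i}\alpha(k)\gamma(k)\eta(k)$ tend to zero. By~\eqref{eq:v},
\[
v(i+1)+t(i+1)=(I-\alpha(i)A)\bigl(v(i)+t(i)\bigr)+\alpha(i)At(i).
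\]
Now~\eqref{eq:A} and Lemma~\ref{lem:chung} with $r=0$ give $v(i)+t(i)\to0$.

(2) The vector $Z(i)=\sqrt i\,v(i)$ satisfies $Z(i+1)=T_iZ(i)+a\eta(i)/\sqrt{i+1}$ for $i\ge1$, where
\[
T_i=\sqrt{1+1/i}\;(I-\alpha(i)A)=I+\frac{\Sigma}{i+1}+O(i^{-2})
\]
is symmetric. Hence $|T_i|\le1-c/(i+1)$ for some $c>0$ and all large $i$. By~\eqref{eq:S}, $T_iS_cT_i=S_c-a^2\Gamma/(i+1)+O(i^{-2})$.

Let $\varphi_i$, $\chi_i$ and $\psi$ be the characteristic functions of $Z(i)$, $a\eta(i)/\sqrt{i+1}$ and $\mathcal N(0,S_c)$. Fix $R>0$. Taylor expansion gives, uniformly for $|\omega|\le R$,
\[
\chi_i(\omega)=1-\frac{a^2\omega^T\Gamma\omega}{2(i+1)}+o(1/i)|\omega|^2,\qquad
\frac{\psi(T_i\omega)}{\psi(\omega)}=1+\frac{a^2\omega^T\Gamma\omega}{2(i+1)}+o(1/i)|\omega|^2 .
\]
So $\psi(\omega)=\psi(T_i\omega)\chi_i(\omega)+o(1/i)|\omega|$, while $\varphi_{i+1}(\omega)=\varphi_i(T_i\omega)\chi_i(\omega)$ by independence. Put
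\[
\Delta(i)=\sup_{0<|\omega|\le R}|\varphi_i(\omega)-\psi(\omega)|/|\omega|,
\]
which is finite because both laws have a first moment. Subtracting the two identities and using $|\chi_i|\le1$ and $|T_i|\le1$, we find $\Delta(i+1)\le|T_i|\Delta(i)+o(1/i)$. Lemma~\ref{lem:chung} gives $\Delta(i)\to0$. Thus $\varphi_i\to\psi$ pointwise, and L\'evy's theorem applies.
\end{proof}

\section{Main Results}
\label{sec:main}

The following are Theorems~10 and~11 of~\cite{KM}, with two necessary corrections that are explained in Remarks~\ref{rem:fade} and~\ref{rem:eff}.

\begin{theorem}\label{thm:1}
Let \textup{(A.1)--(A.6)} hold, and let $n$ be any sensor.
\begin{itemize}
\item[(1)] $x_n(i)\to\theta^*$ a.s.
\item[(2)] Let $0\le\tau_0<\tau_1-\tau_2-\gamma_0-1/p$. If $\tau_1=1$, assume also that $a\lambda>\tau_0$, that is, $a>N\tau_0/\lambda_{\min}(KG)$. Then
\begin{equation}
(i+1)^{\tau_0}\bigl(x_n(i)-u(i)\bigr)\to0\quad\text{a.s.} \label{eq:rate}
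\end{equation}
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:2}
Let \textup{(A.1)--(A.6)} hold with $\gamma_0=0$, $\tau_1=1$, $a\lambda>1/2$ and $\tau_2+1/p<1/2$.
\begin{itemize}
\item[(1)] For every $n$, $\sqrt{i+1}\,(x_n(i)-\theta^*)\Longrightarrow\mathcal N(0,S_c)$.
\item[(2)] Put $S_*=G^{-1}H^TS_\zeta HG^{-1}$. Then $S_c\succeq S_*$, with equality for $K=G^{-1}$ and $a=N$. With this choice every sensor therefore attains the least asymptotic covariance among the centralized linear estimators. If $\zeta(i)\sim\mathcal N(0,\sigma^2I)$, this is the inverse Fisher information, so every sensor is asymptotically efficient.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:fade}
The range of $\tau_0$ in Theorem~\ref{thm:1} is the one derived in \cite[Lemmas~15,~16]{KM}. The statement of \cite[Theorem~10]{KM} omits the term $-\gamma_0$, and in that form it is false. Take two permanently linked sensors with $M=H_1=H_2=K=a=b=1$, so that $\lambda=1$, and let $\zeta_1(i)=-\zeta_2(i)=\epsilon(i)$. The difference $\delta=x_1-x_2$ satisfies
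\begin{equation}
\delta(i+1)=\bigl(1-2\beta(i)-\alpha(i)\bigr)\delta(i)+2\alpha(i)\gamma(i)\epsilon(i). \label{eq:ex}
\end{equation}
If~\eqref{eq:rate} holds at both sensors, then $\delta(i)=o(i^{-\tau_0})$, and hence
\begin{equation}
\epsilon(i)=o(i^{\tau_1-\gamma_0-\tau_0})\quad\text{a.s.} \label{eq:nec}
\end{equation}
Let the $\epsilon(i)$ be random signs, and take $p=10$, $\tau_1=1$, $\tau_2=0.1$, $\gamma_0=0.4$. All the assumptions hold and the printed range allows $\tau_0=0.7$, which contradicts~\eqref{eq:nec}. The Appendix proves the printed range for every choice of exponents for which it is true.
\end{remark}

\begin{remark}\label{rem:eff}
The normalizations $a=N$ and $S_\zeta=\sigma^2I$ are not written in \cite[Theorem~11]{KM}, but they cannot simply be dropped. For $K=G^{-1}$, formula~\eqref{eq:S} gives $S_c=\frac{(a/N)^2}{2a/N-1}S_*$. For two scalar sensors with $H_n=1$ and independent Gaussian noises of variances $1$ and $4$, we have $S_*=5/4$, while the inverse Fisher information is $4/5$.

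For any invertible $S_\zeta$, a change of gains restores efficiency. The proofs of Theorems~\ref{thm:1} and~\ref{thm:2}(1) are unchanged if the $KH_n^T$ are replaced by any matrices $K_n$ for which $A=\frac1N\sum_nK_nH_n$ is symmetric positive definite. Take $[K_1\cdots K_N]=F^{-1}H^TS_\zeta^{-1}$, where $F=H^TS_\zeta^{-1}H$ is the Gaussian Fisher information, and $a=N$. Then $A=I/N$, $\Gamma=F^{-1}/N^2$ and $S_c=F^{-1}$.
\end{remark}

\section{$\GLU$: Convergence properties}
\label{sec:conv}

The first lemma says that the disagreement is smaller than the input by the factor $\alpha(i)/\beta(i)$. The input need not be centered or independent over time.

\begin{lemma}\label{lem:dis}
Let $q\ge2$ and $g\ge0$. Let $y(i)$ solve~\eqref{eq:y} from a deterministic $y(0)$, with any input satisfying $\|f(i)\|_q\le C(i+1)^g$. Suppose that $y(i)$ is independent of $L(i)$ for each $i$. Then
\[
\|Qy(i)\|_q=O\bigl(i^{\,g+\tau_2-\tau_1}\bigr).
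\]
\end{lemma}

\begin{proof}
Take $i$ large, and write $\alpha,\beta$ for $\alpha(i),\beta(i)$. The matrix $W=I-\beta\cL(i)$ satisfies $0\preceq W\preceq I$. For a fixed vector $z=Qz$ we therefore have $|Wz|^q\le|z|^{q-2}|Wz|^2\le|z|^{q-2}z^TWz$, and so
\[
\E|Wz|^q\le\bigl(1-\beta\lambda_2(\overline L)\bigr)|z|^q .
\]
Conditioning on $y(i)$ and taking $q$-th roots gives
\[
\|WQy(i)\|_q\le(1-c\beta)\|Qy(i)\|_q,\qquad c=\lambda_2(\overline L)/q .
\]

Put $d=|D|>0$, $m(i)=\|Py(i)\|_q$ and $w(i)=\|Qy(i)\|_q$. These norms are finite by induction from~\eqref{eq:y}. Minkowski's inequality in~\eqref{eq:P} and~\eqref{eq:Q}, together with~\eqref{eq:A}, yields
\begin{align}
m(i+1)&\le(1-\lambda\alpha)\,m(i)+d\alpha\,w(i)+\alpha\,O(i^g),\label{eq:m}\\
w(i+1)&\le(1-c\beta)\,w(i)+d\alpha\,\bigl(m(i)+w(i)\bigr)+\alpha\,O(i^g).\label{eq:w}
\end{align}
Let $s(i)=2d\,m(i)+\lambda w(i)$. Adding~\eqref{eq:m} and~\eqref{eq:w} with these weights, and using $\alpha=o(\beta)$, we get
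\begin{align*}
s(i+1)&\le\bigl(1-\tfrac12\lambda\alpha\bigr)\,2d\,m(i)+\bigl(1-c\beta+O(\alpha)\bigr)\,\lambda w(i)+\alpha\,O(i^g)\\
&\le\bigl(1-\tfrac12\lambda\alpha\bigr)\,s(i)+\alpha\,O(i^g).
\end{align*}
Lemma~\ref{lem:chung} with $r=-g\le0$ gives $s(i)=O(i^g)$. Then~\eqref{eq:w} becomes
\[
w(i+1)\le(1-c\beta)\,w(i)+\beta\,O\bigl(i^{\,g+\tau_2-\tau_1}\bigr).
\]
Since $\tau_2<1$, Lemma~\ref{lem:chung} gives the claim.
\end{proof}

The second lemma is the comparison step of \cite[Lemma~16]{KM}. It involves no probability.

\begin{lemma}\label{lem:avg}
Let $\tau_0\ge0$, with $a\lambda>\tau_0$ if $\tau_1=1$. On every path of $\GLU$ on which $Qy(i)=o(i^{-\tau_0})$, we have $x_n(i)-u(i)=o(i^{-\tau_0})$ for all $n$.
\end{lemma}

\begin{proof}
Put $e(i)=Py(i)-\one\otimes v(i)$. The noise terms of~\eqref{eq:P} and~\eqref{eq:v} cancel in $e(i+1)$, so for large $i$
\[
|e(i+1)|\le(1-\lambda\alpha(i))\,|e(i)|+\alpha(i)\,|D|\,|Qy(i)| .
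\]
By Lemma~\ref{lem:chung}, $e(i)=o(i^{-\tau_0})$. Finally, $x_n(i)-u(i)$ is the $n$-th block of $e(i)+Qy(i)$.
\end{proof}

\section{Proofs of main results}
\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:1}}

The error $y(i)$ is a function of the graphs and noises before time $i$, so it is independent of $L(i)$. Lemma~\ref{lem:dis} applies with $q=p$ and $g=\gamma_0$. For $\tau_0<\tau_1-\tau_2-\gamma_0-1/p$ it gives
\begin{equation}
\E\sum_{i\ge1}\bigl(i^{\tau_0}|Qy(i)|\bigr)^p\le C'\sum_{i\ge1}i^{-p(\tau_1-\tau_2-\gamma_0-\tau_0)}<\infty . \label{eq:sum}
\end{equation}
The series on the left is thus a.s.\ finite, and its terms tend to zero. Lemma~\ref{lem:avg} now proves the second assertion. The value $\tau_0=0$ is always allowed, by (A.6), so the first assertion follows from Proposition~\ref{prop:cent}(1). \qed

\subsection{Proof of Theorem~\ref{thm:2}}

The hypotheses allow $\tau_0=1/2$ in Theorem~\ref{thm:1}. Hence $\sqrt{i+1}\,(x_n(i)-u(i))\to0$ a.s., and Proposition~\ref{prop:cent}(2) gives the first assertion.

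The second is the usual completion of a square. Put $B=aA$, so that $a^2\Gamma=BS_*B$ and
\[
a^2\Gamma+\Sigma S_*+S_*\Sigma=(B-I)S_*(B-I)\succeq0 .
\]
Multiplying on both sides by $e^{s\Sigma}$ and integrating, we obtain
\[
S_c-S_*=\int_0^\infty e^{s\Sigma}(B-I)S_*(B-I)e^{s\Sigma}\,ds\succeq0 .
\]
For $K=G^{-1}$ and $a=N$ we have $B=I$, and the integral vanishes. If $\zeta(i)\sim\mathcal N(0,\sigma^2I)$, the Fisher information per time step is $G/\sigma^2$, and $S_*=\sigma^2G^{-1}$. \qed

\section{Conclusions}
\label{sec:concl}

The separation of time scales in $\GLU$ is expressed by the two inequalities~\eqref{eq:m} and~\eqref{eq:w}. They also account for the exponent of Kar and Moura. The ratio of the weights contributes $\tau_1-\tau_2$, the growth of the noise costs $\gamma_0$, and the passage from moments to sample paths in~\eqref{eq:sum} costs $1/p$. The network enters only through the constant $c$ in~\eqref{eq:w}, which is why neither the exponent nor the asymptotic covariance depends on the topology.

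\appendix[The Fading Term]

This appendix completes Remark~\ref{rem:fade}. Put
\[
\tau^*=\tau_1-\gamma_0-\max(\tau_2/2,\,1/p).
\]

\begin{proposition}\label{prop:sharp}
Let $0\le\tau_0<\tau_1-\tau_2$, with $a\lambda>\tau_0$ if $\tau_1=1$. If $\tau_0<\tau^*$, then~\eqref{eq:rate} holds. If $\tau_0>\tau^*$, then it fails in the model~\eqref{eq:ex} for some noise satisfying \textup{(A.1)} and \textup{(A.5)}.
\end{proposition}

Consequently, the range $\tau_0<\tau_1-\tau_2-1/p$ printed in~\cite{KM} is valid for all models with given exponents exactly when $\gamma_0\le\min(\tau_2,\ \tau_2/2+1/p)$.

\begin{proof}
Suppose that $\tau_0<\tau^*$, and fix $r$ with $\tau_0<r<\min(\tau^*,\tau_1-\tau_2)$. Put $\mu(i)=\alpha(i)\gamma(i)$ and $\rho(i)=(i+1)^{-\tau_2}$, and filter the noise by
\[
h(0)=0,\qquad h(i+1)=(1-\rho(i))h(i)+\mu(i)Q\xi(i).
\]

\emph{Step 1: $h(i)=O(i^{-r})$ a.s.} Write $h(i)=\sum_{k<i}c_{ik}Q\xi(k)$, with $c_{ik}\ge0$. Since $(1-\rho(i))\mu(i)\le\mu(i+1)$ for large $i$, induction gives $\max_kc_{ik}=O(\mu(i))$. Lemma~\ref{lem:chung} gives $\sum_kc_{ik}^2=O(\mu(i)^2i^{\tau_2})$.

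Let $X_k$ be a fixed coordinate of $Q\xi(k)$, and let $X_k'$ be $X_k\mathbf 1\{|X_k|\le k^{1/p}\}$ minus its mean. For $k\ge1$ that mean has modulus at most $k^{1/p-1}\E|X_0|^p$. Also $\sum_k\mathbb P(|X_k|^p>k)<\infty$. By Borel--Cantelli, $X_k-X_k'=O(k^{1/p-1})$ a.s., and so by Lemma~\ref{lem:chung}
\[
\sum_kc_{ik}(X_k-X_k')=O\bigl(\mu(i)\,i^{\tau_2+1/p-1}\bigr)=O(i^{-\tau^*}).
\]
Bernstein's inequality states that a sum of independent centered variables, each bounded by $U$ and with total variance $V$, exceeds $t$ in modulus with probability at most $2\exp(-t^2/(2V+2Ut/3))$. For $\sum_kc_{ik}X_k'$, both $U$ and $\sqrt V$ are $O(i^{-\tau^*})$. With $t=i^{-r}$ the bound is at most $2\exp(-c\,i^{\tau^*-r})$ for some $c>0$. This is summable, and Borel--Cantelli finishes the step.

\emph{Step 2: transfer to the network.} Fix a noise path on which $h(i)=O(i^{-r})$ and $v(i)\to0$. By (A.4), the graphs retain their law. The process $\widetilde y=y-\one\otimes v-h$ solves~\eqref{eq:y} with the input
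\[
\widetilde f(i)=-QD\bigl(\one\otimes v(i)\bigr)-Dh(i)-\frac{\beta(i)\cL(i)-\rho(i)I}{\alpha(i)}\,h(i).
\]
Here $|\widetilde f(i)|\le C(i+1)^{\tau_1-\tau_2-r}$, with $C$ not depending on the graphs, and $\widetilde y(i)$ is independent of $L(i)$. Lemma~\ref{lem:dis} gives $\|Q\widetilde y(i)\|_q=O(i^{-r})$ for every $q\ge2$. Choose $q$ with $q(r-\tau_0)>1$ and sum as in~\eqref{eq:sum}. Then $Qy(i)=Q\widetilde y(i)+h(i)=o(i^{-\tau_0})$ for almost every sequence of graphs. Fubini's theorem and Lemma~\ref{lem:avg} give~\eqref{eq:rate}.

\emph{Step 3: failure above $\tau^*$.} If $\tau_0>\tau_1-\gamma_0-1/p$, choose $p'>p$ with $\tau_1-\gamma_0-\tau_0\le1/p'$. Let $\epsilon(i)$ be symmetric with $\mathbb P(|\epsilon(i)|>t)=t^{-p'}$ for $t\ge1$. By the second Borel--Cantelli lemma, a.s.\ $|\epsilon(i)|>i^{1/p'}$ infinitely often, which contradicts~\eqref{eq:nec}.

If $\tau_0>\tau_1-\gamma_0-\tau_2/2$, let $\epsilon(i)$ be standard Gaussian. By~\eqref{eq:ex}, $\delta(i)$ is Gaussian, and $\epsilon(k)$ enters it with coefficient $2\mu(k)\prod_{k<l<i}(1-2\beta(l)-\alpha(l))$. For large $i$ and $i-i^{\tau_2}\le k<i$, this is at least a fixed positive multiple of $\mu(i)$. So the standard deviation of $i^{\tau_0}\delta(i)$ is at least a positive multiple of $i^{\tau_0+\tau_2/2}\mu(i)$, which tends to infinity. Hence $i^{\tau_0}\delta(i)$ does not tend to zero, even in probability.
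\end{proof}

\end{document}
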